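\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\tail}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Blind Asynchronous Sampling at the Landau Rate\\ for Modal Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Modal analysis infers the natural frequencies, damping ratios and mode shapes of a structure from vibration records. In a wireless sensor network every sample costs energy, so one wants to know how few samples suffice. Guarantees based on atomic norm minimization concern undamped free vibration and lose logarithmic factors. In this paper, we determine the sampling rate needed under arbitrary damping and forcing, up to a constant factor in the reconstruction error. For every $\eps>0$ we construct a random asynchronous schedule of point samples, of total rate $(1+\eps)B$, that does not depend on the signal. With probability $1-\delta$, its error is proportional to the energy outside any given region of frequency and space of size $B$ that fits the sensors' budgets. The constant depends only on $\eps$, $\delta$ and the number $N$ of sensors, and not on the location or shape of the spectrum. The region can be learned from a vanishing fraction of extra samples. For a stationary process, and a suitable split of the budget, the error is then within a constant of the best linear acquisition system of rate $B$ designed for that process. With $O(\log N)$ oversampling the constant is close to one. For well-spread modes under ambient forcing, the rate per sensor falls like $(\log N)/N$, whereas synchronous sampling can gain nothing from additional sensors.
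\end{abstract}

\section{Introduction}

The modal parameters of a bridge or a building describe how it vibrates, and they drift when it is damaged. Structural health monitoring tracks them with networks of sensors that run on batteries. The life of such a network depends on how many samples each node must take and transmit.

Li, Yang, Tang and Wakin~\cite{LYTW} studied this cost for a freely vibrating undamped structure, whose record is a sum of $K$ sinusoids. They gave conditions under which atomic norm minimization recovers the record from randomly sampled or compressed data. They also asked whether one can accommodate damping and external forces, dispense with random mode shapes, make the number of samples per sensor fall as sensors are added, and prove an advantage of asynchronous over synchronous sampling. For synchronous sampling in free vibration, the dependence on the number of sensors was improved in~\cite{YTEX}.

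A structure in service is damped and is driven continually by wind and traffic. Its record has no finite parametrization, and the relevant cost is the number of samples per second. There is a classical benchmark for this cost. A signal whose spectrum has measure $B$ needs $B$ samples per second~\cite{Landau}. More generally, the best linear system of rate $B$ for a stationary process keeps the strongest spectral components and loses the rest~\cite{KGEW}. That system uses analog filters designed for a known spectrum. A sensor node has only a clock, and the spectrum is what the network was installed to find.

In this paper, we show that these restrictions cost an arbitrarily small fraction of the rate and a constant factor in the error. The results are as follows.
\begin{itemize}
\item {\bf Sampling at the Landau rate.} One random schedule of rate $(1+\eps)B$ is stable for each spectrum of size $B$, with a constant that is the same for all spectra (Theorem~\ref{thm:sharp}). This is the main result.
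\item {\bf Moderate oversampling.} At $O(\log N)$ times that rate, the error is nearly that of an ideal filter (Theorem~\ref{thm:over}).
\item {\bf Unknown spectra.} A small pilot sample and a semidefinite program replace all knowledge of the spectrum at the decoder (Theorem~\ref{thm:blind}).
\item {\bf Optimality.} For stationary processes, no linear acquisition system does substantially better (Theorem~\ref{thm:stat}).
\end{itemize}
The results need no frequency separation and no random mode shapes. They answer the four questions above in the setting of forced vibration (Section~\ref{sec:ex}), using a new schedule and decoder in place of atomic norm minimization. The constant in Theorem~\ref{thm:sharp} is very large. That theorem locates the threshold, while Theorem~\ref{thm:over} has a small error constant.

Section~\ref{sec:back} reviews the model and earlier work. Section~\ref{sec:main} states the theorems, and Section~\ref{sec:ex} applies them to damped structures. The proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:conc} concludes. The Appendix proves three lemmas.

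\section{Background}
\label{sec:back}

\subsection{Modal analysis under ambient forcing}

In modal coordinates, the response of a damped linear structure at $N$ sensors is
\begin{equation}
x(t)=\sum_{k=1}^K \psi_k q_k(t),\qquad \dot q_k=2\pi(-\gamma_k+\jj F_k)q_k+u_k. \label{eq:modal}
\end{equation}
Here $\psi_k\in\C^N$ is a mode shape of unit norm, $F_k$ is a damped frequency, $\gamma_k>0$ is the half-bandwidth of the mode, and $u_k$ is an unmeasured force. For broadband forces, most of the power of mode $k$ lies within a few multiples of $\gamma_k$ from $F_k$ and points along $\psi_k$. The record therefore concentrates on a small, unknown region of frequency and space.

As in~\cite{LYTW}, our aim is to reconstruct the record, to which any identification method can then be applied. For example, frequency domain decomposition~\cite{BZA} works with the periodogram matrix. By the Cauchy--Schwarz inequality, replacing $x$ by an estimate $\hat x$ changes the unnormalized periodogram in $L^1$ by at most $\|x-\hat x\|(2\|x\|+\|x-\hat x\|)$.

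\subsection{Sampling near the Landau rate}

Three properties are desirable: a rate close to $B$, a schedule that does not depend on the spectrum, and a stability constant that does not depend on the spectrum. Earlier work provides any two of them.

Sampling sets tailored to a known spectrum can have uniform frame bounds~\cite{NOU}, even at density $(1+\eps)B$~\cite{BvV}.

Universal sets near the Landau rate are given by multicoset patterns~\cite{FB,ME}, by the construction of Olevskii and Ulanovskii~\cite{OU}, and by quasicrystals~\cite{MM}. Their stability constants depend on the spectrum, which must be compact or have a prescribed band structure. For arbitrary measurable spectra, universal uniqueness is possible~\cite{OU,BFLT}, but universal stability in the frame sense is not~\cite{OU}.

Random schedules give uniform constants at a higher rate. Avron et al.~\cite{AKMMVZ} use $O(s\log^2s)$ samples for a known spectral prior of statistical dimension $s$. Kapralov~\cite{Kap} estimates $k$ prescribed discrete Fourier coefficients from $O(k)$ samples, with an unspecified constant.

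To our knowledge, Theorem~\ref{thm:sharp} is the first result with all three properties, even for one sensor. It avoids the obstruction in~\cite{OU} because the schedule is random and the error is measured in mean square. For several channels, necessary density conditions were found in~\cite{VB}.

Several ingredients of the proof are borrowed. Averaging over a randomly dilated lattice goes back to Nazarov~\cite{Naz}. Hashing, subtracting and recursing is the method of~\cite{Price,Kap}. Our analysis of oversampled least squares follows~\cite{CDL}, and estimating spectra from random lags goes back to~\cite{SS}. The step that removes the oversampling is Lemma~\ref{lem:det}. It combines volume sampling with the classical lower bound for the Mahler measure~\cite{Mahler} to control a random block Vandermonde matrix, uniformly in its frequencies and mode shapes.

\section{Main Result}
\label{sec:main}

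\subsection{Preliminaries}

A record is a function $x\in L^2([0,T];\C^N)$, extended by zero to $\R$. Its Fourier transform is $X(f)=\int x(t)e^{-\jj2\pi ft}dt$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the norm of $L^2(\R;\C^N)$. Each sample taken by sensor $n$ carries independent zero-mean noise of variance $\sigma_n^2$, and $\sigma^2=\sum_n\sigma_n^2$.

A \emph{mask} is a measurable family of Hermitian $N\times N$ matrices with $0\preceq W(f)\preceq I$. Its \emph{load} on sensor $n$, and the \emph{tail} of $x$ outside it, are
\[
\ell_n(W)=\int W_{nn}(f)\,df,\qquad \tail_W(x)=\int X(f)^*\big(I-W(f)\big)X(f)\,df .
\]
The total load is $\ell(W)=\sum_n\ell_n(W)$. If every $P(f)$ is an orthogonal projection, we call $P$ a \emph{projection mask} and write $Px$ for the signal with transform $P(f)X(f)$. Then $\tail_P(x)=\|x-Px\|^2$. For $N=1$, a projection mask is the indicator of a set of frequencies. Its load is the measure of that set, and the tail is the energy outside it.

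A \emph{stage} with scale $r$ and rates $\lambda_1,\dots,\lambda_N$ is the following random sampling pattern. Draw a clock rate $\rho\in[r/e,r]$ with $\log\rho$ uniformly distributed. Put $m_n=\lfloor\lambda_n/\rho\rfloor$ and draw independent offsets $\theta_{n,i}$, uniform on $[0,1)$. Sensor $n$ samples at those of the times
\begin{equation}
(l+\theta_{n,i})/\rho,\qquad l\in\mathbb Z,\quad 1\le i\le m_n, \label{eq:times}
\end{equation}
that lie in $[0,T]$. A \emph{schedule} is a union of independent stages, all running during the same record. Its rate $\lambda_n$ at sensor $n$ is the sum of the rates of its stages. Given the clock rates, the number of samples at sensor $n$ is a constant plus a sum of independent Bernoulli variables, and its mean and variance are at most $\lambda_nT$.

\subsection{Reconstruction with a given mask}

\subsubsection{Sampling at the Landau rate}

\begin{Theorem}
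\label{thm:sharp}
Fix budgets $b_1,\dots,b_N>0$ with sum $B$, and fix $\eps,\delta\in(0,1)$. There is a schedule, whose law depends only on these numbers, with rates
\[
\lambda_n=b_n+\frac{\eps}{2}\Big(b_n+\frac BN\Big),\qquad \sum_n\lambda_n=(1+\eps)B,
\]
that has the following property. For every mask $W$ with $\ell_n(W)\le b_n$ for all $n$, there are a linear decoder and an event $\G$, both determined by $W$ and the schedule, such that $\PP(\G)\ge1-\delta$ and, for every $T$ and every record $x$,
\begin{equation}
\E\big[\one_\G\,\|x-\hat x\|^2\big]\le C\big(\tail_W(x)+\sigma^2T\big). \label{eq:sharp}
\end{equation}
The constant $C=C(N,\eps,\delta)$ depends on nothing else. It satisfies $\log C\le C_0(N/(\eps\delta))^5$ for a numerical constant $C_0$.
\end{Theorem}

The expectation is over the schedule and the noise. By Markov's inequality, the error is at most $1/\delta$ times the right side of~\eqref{eq:sharp} with probability at least $1-2\delta$.

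The mask is arbitrary. It may have infinitely many bands, at unbounded frequencies, and directions that vary with $f$ in any measurable way. The ratio of the highest frequency to $B$ does not enter the bound, and neither does the dynamic range of the signal. If the load is spread evenly, each sensor samples at rate $(1+\eps)B/N$, although it may see the whole spectrum.

\subsubsection{Moderate oversampling}

\begin{Theorem}
\label{thm:over}
Fix $b>0$, $\delta\in(0,1)$ and $\kappa\ge10^3\log(2N/\delta)$. There is a schedule with rate $\kappa b$ at each sensor, whose law depends only on $N,b,\delta,\kappa$, that has the following property. For every projection mask $P$ with $\ell_n(P)\le b$ for all $n$, there are a linear decoder and an event $\G$, both determined by $P$ and the schedule, such that $\PP(\G)\ge1-\delta$ and, for every $T$ and every record $x$,
\[
\E\big[\one_\G\,\|x-\hat x\|^2\big]\le\Big(1+\frac{80}{\kappa}\Big)\tail_P(x)+\frac{80}{\kappa}\,\sigma^2T .
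\]
\end{Theorem}

An ideal filter applied to the full record would have error $\tail_P(x)$. For $N=1$, Theorem~\ref{thm:over} is a continuous-time relative of the estimation theorem in~\cite{Kap}. It also serves as the second step in the proof of Theorem~\ref{thm:sharp}.

\subsection{Reconstruction with an unknown spectrum}

So far the decoder has been given a mask. We now let it choose one from the data. Fix disjoint frequency intervals $I_1,\dots,I_J$ of length $h$. Let $\mathcal W$ be the set of masks that are constant on each $I_i$, vanish elsewhere, and satisfy $\ell_n(W)\le b_n$ for all $n$. Put
\[
\mathsf p(x)=\Big(\frac1T\int_0^T\big(|x(t)|^2+\sigma^2\big)^2dt\Big)^{1/2}.
\]

\begin{Theorem}
\label{thm:blind}
Let $\alpha>0$ and $Q=\lceil 9NJ^2\alpha^{-2}\log^2(e+hT)\rceil$. From at most $2Q$ pilot samples per sensor, taken at random times that do not depend on $x$, a semidefinite program computes a mask $\widehat W\in\mathcal W$ such that, for every record $x$,
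\[
\E\,\tail_{\widehat W}(x)\le\min_{W\in\mathcal W}\tail_W(x)+\alpha\,\mathsf p(x)\,T .
\]
Consequently, the decoder of Theorem~\ref{thm:sharp} run with $\widehat W$ satisfies, for an event $\G$ of probability at least $1-\delta$,
\[
\E\big[\one_\G\,\|x-\hat x\|^2\big]\le C\Big(\min_{W\in\mathcal W}\tail_W(x)+\alpha\,\mathsf p(x)\,T+\sigma^2T\Big).
\]
\end{Theorem}

The record is deterministic here, so the theorem covers nonstationary forces and nonlinear structures. The pilot grows only like $\log^2T$ and does not affect the rate.

\subsection{Optimality for stationary processes}

Now let $x$ be the restriction to $[0,T]$ of a measurable, zero-mean, wide-sense stationary process, independent of the schedule and the noise. Assume that it has an integrable spectral density matrix $S(f)$ and that $\sup_t\E|x(t)|^4<\infty$. Define
\[
D(b)=\inf_{\ell_n(W)\le b_n\ \forall n}\int\tr\big((I-W)S\big)df,\qquad D_*(B)=\inf_{\ell(W)\le B}\int\tr\big((I-W)S\big)df .
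\]
The quantity $D_*(B)$ is the Karhunen--Lo\`eve error, that is, the power left after keeping the largest eigenvalues of $S(f)$ up to total measure $B$. It is the infimum of $D(b)$ over all splits of the budget $B$.

\begin{Theorem}
\label{thm:stat}
\begin{enumerate}
\item[(a)] With the schedule of Theorem~\ref{thm:sharp}, $o(T)$ pilot samples, and a decoder that does not depend on $S$, there are events $\G_T$ of probability at least $1-\delta$ such that
\[
\limsup_{T\to\infty}\frac1T\,\E\big[\one_{\G_T}\|x-\hat x\|^2\big]\le C\big(D(b)+\sigma^2\big).
\]
\item[(b)] Every estimator with values in a fixed subspace of $L^2([0,T];\C^N)$ of dimension at most $BT$ satisfies $\E\|x-\hat x\|^2\ge TD_*(B)$.
\item[(c)] Let the budgets be arbitrary, and suppose that $S(f)\succ0$ on a set of measure greater than $\max_nb_n$. There are weights $w_n>0$ such that the process $(\sqrt{w_n}\,x_n)_n$ satisfies $D(b)\le B$ and $D_*((1-\eps)B)\ge\eps B$.
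\end{enumerate}
\end{Theorem}

Part (b) covers every linear decoder of $BT$ scalar measurements. These may be noiseless, filtered, mixed across sensors and designed for $S$. For Gaussian processes and fixed linear measurements it covers every decoder, since the conditional mean is linear.

For one sensor we have $D=D_*$. Thus \emph{a single random set of sampling times, of density $(1+\eps)B$, is within a constant factor of the best linear system of rate $B$, for each such process}, up to the noise term. The same holds for a network whose budget is split well. Part (c) shows that every split is nearly optimal for some weighting of the sensors' errors.

The factor $1+\eps$ in Theorem~\ref{thm:sharp} cannot be replaced by a number below one. Indeed, if $N=1$ and $S$ is positive exactly on a set of measure $B$, then $D_*(B)=0$, while $D_*(B')>0$ for every $B'<B$.

\section{Worked Examples}
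\label{sec:ex}

\subsection{A damped structure under ambient forcing}

Let $x$ follow~\eqref{eq:modal} and satisfy the assumptions of Theorem~\ref{thm:stat}. Suppose that the forces are jointly stationary with bounded spectral densities. They may be correlated. The density of $q_k$ is then at most
\begin{equation}
\frac{p_k}{\pi}\,\frac{\gamma_k}{\gamma_k^2+(f-F_k)^2} \label{eq:lor}
\end{equation}
for some $p_k$, with equality for white forcing.

Fix $R>0$, and let $P(f)$ project onto the span of those $\psi_k$ with $|f-F_k|\le R\gamma_k$. Then $\ell(P)\le B:=2R\sum_k\gamma_k$. Let $\mu$ be such that $\ell_n(P)\le\mu B/N$ for all $n$. If the bands are disjoint, one can take $\mu=N\max_{n,k}|\psi_{n,k}|^2$. Write $\Psi=[\psi_1\ \cdots\ \psi_K]$ and $\kappa=10^3\log(2N/\delta)$.

\begin{Corollary}
\label{cor:modal}
Suppose that each sensor samples at rate
\[
\lambda=\frac{4\kappa\mu R}{N}\sum_{k=1}^K\gamma_k
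\]
and takes $o(T)$ pilot samples. Then a decoder that does not know the modal parameters achieves, for events $\G_T$ of probability at least $1-\delta$,
\[
\limsup_{T\to\infty}\frac1T\,\E\big[\one_{\G_T}\|x-\hat x\|^2\big]\le\frac{2\|\Psi\|_2^2}{R}\sum_{k=1}^Kp_k+\frac{80\sigma^2}{\kappa}.
\]
\end{Corollary}

\begin{proof}
The matrix $I-P(f)$ annihilates every mode whose band contains $f$. The integral of~\eqref{eq:lor} outside its band is at most $2p_k/(\pi R)$. Hence $\int\tr((I-P)S)\le2\|\Psi\|_2^2\sum_kp_k/(\pi R)$.

Learn $\widehat W$ as in the proof of Theorem~\ref{thm:stat}(a), with budgets $\mu B/N$. Replace it by its spectral projection for eigenvalues at least $1/2$. This at most doubles the loads and the tail. Now apply Theorem~\ref{thm:over} with $b=2\mu B/N$, and note that $(1+80/\kappa)\cdot4/\pi\le2$.
\end{proof}

The rate depends on the sum of the modal bandwidths and not on the natural frequencies. For bounded $\mu$ it decreases like $(\log N)/N$.

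\subsection{Asynchronous vs.\ synchronous sampling}

Take one mode with Gaussian white forcing, $|\psi_{n,1}|^2=1/N$, and no noise. We ask for a mean-square error of at most $d\,p_1$ per unit time, where $d\le1/2$.

If all sensors sample at the same $\lambda T$ instants, the network learns only $\lambda T$ values of $q_1$. By Theorem~\ref{thm:stat}(b), the error per unit time is at least $D_*(\lambda)=(2p_1/\pi)\arctan(2\gamma_1/\lambda)$. Since $\tan(\pi d/2)\le2d$, every synchronous schedule needs $\lambda\ge\gamma_1/d$ at each sensor, however large $N$ is.

Corollary~\ref{cor:modal} with $R=2/d$ reaches the same error, outside an event of probability $\delta$, at rate $8\kappa\gamma_1/(Nd)$. Asynchronous sampling therefore gains a factor of order $N/\log N$. The same lower bound applies to the total rate of any schedule, so the gain cannot exceed order $N$.

\section{Proofs}
\label{sec:proofs}

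A stage folds the frequency axis into aliasing classes. The decoder solves a small least-squares problem in each well-conditioned class and passes the other classes to the next stage. We analyze one stage first, and then choose the parameters.

\subsection{Decoding one stage}

Fix a stage with all $m_n\ge1$, and a projection mask $P$ with loads $\ell_n$ and finite total load $\ell$. For $u\in L^2(\R;\C^N)$ with transform $U$, and for $(\theta,f)\in[0,1)\times[0,\rho)$, define the Zak transform
\begin{equation}
Zu(\theta,f)=\sum_{k\in\mathbb Z}U(f+k\rho)e^{\jj2\pi k\theta}=\frac1\rho\sum_{l\in\mathbb Z}u\Big(\frac{l+\theta}{\rho}\Big)e^{-\jj2\pi f(l+\theta)/\rho}. \label{eq:zak}
\end{equation}
For Schwartz functions the two sums agree by Poisson summation. Each defines an isometry into $L^2([0,1)\times[0,\rho);\C^N)$, so they agree almost everywhere for every $u$. Thus the values of $u$ at the times~\eqref{eq:times} determine $z_{n,i}(f)=(Zu)_n(\theta_{n,i},f)$.

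The \emph{class} of $f\in[0,\rho)$ is the set $f+\rho\mathbb Z$. Put
\[
L_n=L_n(f)=\sum_kP_{nn}(f+k\rho),\qquad L=\sum_nL_n .
\]
Then $\int_0^\rho L_n\,df=\ell_n$, so $L$ is finite for almost every $f$. Let the columns of $V_k\in\C^{N\times d_k}$ be an orthonormal basis of the range of $P(f+k\rho)$, so that $\sum_kd_k=L$. Let $\phi_n(\theta)$ be row $n$ of the $N\times L$ matrix $\Phi(\theta)=[V_ke^{\jj2\pi k\theta}]_k$. We have $|\phi_n(\theta)|^2=L_n$ and $\int_0^1\Phi^*\Phi\,d\theta=I$. Define
\[
G=\sum_{n}\frac1{m_n}\sum_{i}\phi_n(\theta_{n,i})^*\phi_n(\theta_{n,i}),\qquad \xi=\sum_n\frac1{m_n}\sum_i\phi_n(\theta_{n,i})^*z_{n,i}(f).
\]
Given $\rho$, the mean of $G$ is $I$.

The decoder has two parameters $a,\tau>0$. It calls a class \emph{resolved} if
\[
L_n\le am_n\ \text{ for all }n,\qquad\text{and}\qquad G\succeq\tau I .
\]
On a resolved class, it splits $G^{-1}\xi$ into blocks $c_k\in\C^{d_k}$ and outputs the Fourier values $V_kc_k$ at $f+k\rho$. On other classes it outputs zero. The output does not depend on the choice of the bases $V_k$. Let $P^+$ be the mask that equals $P$ on the unresolved classes and zero elsewhere.

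\begin{Lemma}
\label{lem:err}
Apply the decoder to the values of $u=Px+y$, where $x,y\in L^2(\R;\C^N)$ and $Py=0$, with noise added at the times in $[0,T]$. The output is $(P-P^+)x+g$, where $g$ lies in the range of $P-P^+$ and
\[
\E\|g\|^2\le a\tau^{-2}\big(\|y\|^2+\sigma^2T\big).
\]
\end{Lemma}

The next lemma says that a random clock spreads any mask evenly over the classes. For $\eta>0$, call a class \emph{regular} if
\[
\Delta(f):=\sum_n\big(L_n(f)-\ell_n/\rho\big)^2\le(\eta/\rho)^2 .
\]

\begin{Lemma}
\label{lem:alias}
Suppose that, for every $\rho$, each regular class is resolved with probability at least $1-q$ over the offsets. Then
\[
\E\,\ell(P^+)\le q\ell+2\ell r\Big(\frac{\ell}{\eta^2}+\frac{\sqrt N}{\eta}\Big).
\]
\end{Lemma}

The last lemma handles a class with barely more equations than unknowns. Its bound involves neither the frequencies nor the directions.

\begin{Lemma}
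\label{lem:det}
Fix $\rho$ and a class with $1\le L<\infty$. Suppose that $m_n\ge L_n+\sqrt{2L}$ for all $n$, and let $M=\sum_nm_n$. For every $q\in(0,1)$, with probability at least $1-q$,
\[
G\succeq M^{-1}\exp\big(-2L\log(2NL)/q\big)\,I .
\]
\end{Lemma}

These three lemmas are proved in the Appendix.

\subsection{Combining the stages}

Start with $P_1=P$ and $\hat x_0=0$. At stage $s$, subtract the values of $\hat x_{s-1}$ from the data, which are known to be zero outside $[0,T]$. Decode with the mask $P_s$ and parameters $a_s,\tau_s$. Add the output to $\hat x_{s-1}$ to get $\hat x_s$, and put $P_{s+1}=P_s^+$.

We claim that
\[
x-\hat x_s=P_{s+1}x+y_s,\qquad P_{s+1}y_s=0 .
\]
This holds for $s=0$ with $y_0=x-Px$. Stage $s$ is independent of the earlier stages, so Lemma~\ref{lem:err} applies conditionally on them. It gives the claim with $y_s=y_{s-1}-g_s$. Moreover, $g_s$ lies in the range of $P_s$, so it is orthogonal to $y_{s-1}$. Therefore
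\[
\E\|y_s\|^2+\sigma^2T\le\big(1+a_s\tau_s^{-2}\big)\big(\E\|y_{s-1}\|^2+\sigma^2T\big).
\]

Suppose that $\sum_sa_s\tau_s^{-2}<\infty$. The $g_s$ are mutually orthogonal, so $y_s$ converges almost surely in $L^2$. The projections $P_s$ decrease, so $\hat x=\lim_s\hat x_s$ exists. On the event $\G=\{\ell(P_s)\to0\}$ we have $P_sx\to0$. Hence
\begin{equation}
\E\big[\one_\G\|x-\hat x\|^2\big]+\sigma^2T\le\big(\tail_P(x)+\sigma^2T\big)\prod_s\big(1+a_s\tau_s^{-2}\big). \label{eq:master}
\end{equation}
The event $\G$ depends only on $P$ and the schedule. It remains to choose the stages so that $\G$ is likely.

\subsection{Proof of Theorem~\ref{thm:over}}

For $s\ge1$, put
\[
\beta_s=4^{1-s}b,\qquad\kappa_s=2^{s-2}\kappa,\qquad q_s=2^{-s-2}\delta .
\]
Stage $s$ has rate $\kappa_s\beta_s=2^{-s}\kappa b$ at each sensor, and these rates sum to $\kappa b$. Its scale is $r_s=q_s\beta_s/(8N^2)$, and its parameters are $a_s=4/\kappa_s$ and $\tau_s=1/2$. We have
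\begin{equation}
\kappa_s\ge32\log\big(88N^4/q_s^2\big). \label{eq:kappa}
\end{equation}
For $s=1$, the right side is $32\log(5632N^4/\delta^2)\le416\log(2N/\delta)\le\kappa/2$. Each increment of $s$ doubles the left side and adds only $32\log4$ to the right side.

Condition on the earlier stages, and suppose that every load of $P_s$ is at most $\beta_s$. Take $\eta=\beta_s$. In a regular class, $L_n\le2\beta_s/\rho$, while $m_n\ge\kappa_s\beta_s/(2\rho)$. So $L_n\le a_sm_n$ and $L\le2eN\beta_s/r_s\le44N^3/q_s$.

We use the matrix Chernoff bound~\cite{Tropp}: if $G$ is a sum of independent positive semidefinite $L\times L$ matrices of norm at most $a$, and $\E G=I$, then $\PP(\lambda_{\min}(G)\le1/2)\le Le^{-1/(8a)}$. By~\eqref{eq:kappa}, a regular class is unresolved with probability at most
\[
44N^3q_s^{-1}e^{-\kappa_s/32}\le q_s/(2N).
\]
Lemma~\ref{lem:alias}, with $\ell\le N\beta_s$, now gives
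\[
\E\,\ell(P_{s+1})\le q_s\beta_s/2+4N^2r_s=q_s\beta_s .
\]
By Markov's inequality, $\ell(P_{s+1})>\beta_{s+1}$ has conditional probability at most $4q_s=2^{-s}\delta$. Summing over $s$ shows that $\PP(\G)\ge1-\delta$.

Finally, $\sum_sa_s\tau_s^{-2}=64/\kappa$ and $e^{64/\kappa}\le1+80/\kappa$. The theorem follows from~\eqref{eq:master}. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

Rescale time so that $B/N=1$. Let $P(f)$ be the spectral projection of $W(f)$ for eigenvalues at least $1/(1+\eps/2)$. Then
\[
P\preceq(1+\eps/2)W,\qquad I-P\preceq(1+2/\eps)(I-W).
\]
Thus $\ell_n(P)\le b_n':=(1+\eps/2)b_n$, $\ell(P)\le2N$, and $\tail_P(x)\le(1+2/\eps)\tail_W(x)$. The available rate at sensor $n$ is $\lambda_n=b_n'+\eps/2$. Put
\[
\kappa=10^3\log\frac{4N}{\delta},\qquad\beta=\frac{\eps}{4\kappa},\qquad r=\frac{\delta\beta\eps^2}{10^4N^2},\qquad q=\frac{\delta\beta}{8N},\qquad M_0=\frac{6N}{r}.
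\]
The first stage has scale $r$ and rates $b_n'+\eps/4$. Its parameters are
\[
a=1,\qquad\tau=M_0^{-1}\exp\big(-2M_0\log(2NM_0)/q\big).
\]
The other stages are those of Theorem~\ref{thm:over} with budget $\beta$, oversampling $\kappa$ and failure probability $\delta/2$. They use the remaining rate $\kappa\beta=\eps/4$. None of these choices involves $W$.

Consider the first stage, and take $\eta=\eps/16$. Since $\rho\le\eps/16$, a regular class satisfies
\[
L_n\le\frac{b_n'+\eps/16}{\rho},\qquad m_n\ge\frac{b_n'+3\eps/16}{\rho},\qquad L\le M\le\frac{2N}{\rho}\le M_0 .
\]
Since also $\rho\le\eps^2/(256N)$, we get
\[
m_n-L_n\ge\frac{\eps}{8\rho}\ge\sqrt{4N/\rho}\ge\sqrt{2L}.
\]
By Lemma~\ref{lem:det}, the class is resolved with probability at least $1-q$. (A class with $L=0$ is always resolved.) Lemma~\ref{lem:alias} gives
\[
\E\,\ell(P^+)\le2Nq+2112\,N^2r/\eps^2\le\delta\beta/2 .
\]
So $\ell(P^+)\le\beta$ with probability at least $1-\delta/2$. When this holds, the proof of Theorem~\ref{thm:over} shows that the later stages drive the load to zero with conditional probability at least $1-\delta/2$. Hence $\PP(\G)\ge1-\delta$, and~\eqref{eq:master} yields~\eqref{eq:sharp} with
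\[
C=(1+2/\eps)(1+\tau^{-2})(1+80/\kappa).
\]
Finally, $M_0/q=O(N^4\kappa^2\delta^{-2}\eps^{-4})$, and both $\kappa$ and $\log(2NM_0)$ are $O(\log(4N/(\eps\delta)))$. This gives the bound on $\log C$. \qed

\subsection{Proof of Theorem~\ref{thm:blind}}

Let $\Gamma_i=\int_{I_i}XX^*df$. If $W\in\mathcal W$ has value $W_i$ on $I_i$, then $\tail_W(x)=\|x\|^2-\sum_i\tr(W_i\Gamma_i)$. With $K_i(v)=\int_{I_i}e^{\jj2\pi fv}df$, we have
\[
\Gamma_i=\int_0^T\!\!\int_{-T}^Tx(t)\,x(t+v)^*K_i(v)\,dv\,dt .
\]
The modulus $|K_i(v)|=|\sin\pi hv|/(\pi|v|)$ does not depend on $i$. Its integral $A$ over $[-T,T]$ is at most $3\log(e+hT)$.

Draw $Q$ independent pairs $(t,v)$, with $t$ uniform on $[0,T]$ and $v$ of density $|K_i|/A$. Sample all sensors at $t$ and $t+v$. Write $\tilde x$ for the noisy values, set to zero outside $[0,T]$. Let $\widehat\Gamma_i$ be the Hermitian part of the average of
\[
TA\;\tilde x(t)\,\tilde x(t+v)^*\,K_i(v)/|K_i(v)| .
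\]
This estimate is unbiased. By the Cauchy--Schwarz inequality in $t$, we have $\E\,|\tilde x(t)|^2|\tilde x(t+v)|^2\le\mathsf p(x)^2$. Therefore $\E\|\widehat\Gamma_i-\Gamma_i\|_F\le TA\,\mathsf p(x)/\sqrt Q$.

Let $\widehat W$ solve the semidefinite program
\[
\max\ \sum_i\tr(W_i\widehat\Gamma_i)\quad\text{s.t.}\quad0\preceq W_i\preceq I,\quad h\sum_i(W_i)_{nn}\le b_n\ \text{ for all }n .
\]
For any $W\in\mathcal W$, optimality and the bound $\|\widehat W_i-W_i\|_F\le\sqrt N$ give
\[
\tail_{\widehat W}(x)\le\tail_W(x)+\sqrt N\sum_i\|\widehat\Gamma_i-\Gamma_i\|_F .
\]
The last term has mean at most $\alpha\,\mathsf p(x)T$, which proves the first claim. The pilot is independent of the schedule and its noise. The second claim follows by conditioning on the pilot and applying Theorem~\ref{thm:sharp}. \qed

\subsection{Proof of Theorem~\ref{thm:stat}}

(a) Apply Theorem~\ref{thm:blind} conditionally on $x$, with $J=\lceil T^{1/8}\rceil$, $h=J^{-1/2}$, $\alpha=T^{-1/8}$, and intervals that tile $[-\sqrt J/2,\sqrt J/2)$. Then $Q=o(T)$ and $\alpha\,\E\,\mathsf p(x)\to0$.

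Fix a mask $W$ with $\ell_n(W)\le b_n$ for all $n$. Let $W_T\in\mathcal W$ be obtained by averaging $W$ over each interval. By Lebesgue's differentiation theorem, $W_T\to W$ almost everywhere. The matrix $S_T=\E XX^*/T$ is the convolution of $S$ with a Fej\'er kernel, so $S_T\to S$ in $L^1$. Hence
\[
\frac1T\,\E\,\tail_{W_T}(x)=\int\tr\big((I-W_T)S_T\big)df\longrightarrow\int\tr\big((I-W)S\big)df .
\]
Taking the infimum over $W$ proves (a).

(b) Let $g_1,\dots,g_m$ be an orthonormal basis of the subspace, with Fourier transforms $G_1,\dots,G_m$. Put $W=T^{-1}\sum_iG_iG_i^*$. For a unit vector $v$, Bessel's inequality applied to $ve^{\jj2\pi ft}$ on $[0,T]$ gives $v^*W(f)v\le1$. Also $\ell(W)=m/T\le B$. Since $\E|\langle x,g_i\rangle|^2=\int G_i^*SG_i\,df$, we obtain
\[
\E\|x-\hat x\|^2\ge\E\|x\|^2-\sum_i\E|\langle x,g_i\rangle|^2=T\int\tr\big((I-W)S\big)df\ge TD_*(B).
\]

(c) For $v\in\R^N$, let $S^v$ be the spectral density of $(e^{v_n/2}x_n)_n$. Define
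\[
F(v)=\int\log\det(I+S^v)\,df-\sum_nb_nv_n .
\]
Since $S$ is integrable, $F$ is finite and differentiable, with $\partial_nF=\ell_n(W)-b_n$ for the mask $W=S^v(I+S^v)^{-1}$. There is a $c>0$ such that $S\succeq cI$ on a set of finite measure $m>\max_nb_n$. So
\[
F(v)\ge\sum_n\big(m\log(1+ce^{v_n})-b_nv_n\big),
\]
which tends to infinity with $|v|$. Take $w_n=e^{v_n}$ at a minimizer of $F$. There $\ell_n(W)=b_n$ and $(I-W)S^v=W$, so $D(b)\le B$. For any mask $W'$, the inequality $S^v\succeq W$ gives
\[
\tr\big((I-W')S^v\big)\ge\tr\big((I-W')W\big)\ge\tr W-\tr W' .
\]
Integrating shows that $D_*((1-\eps)B)\ge\eps B$. \qed

\section{Conclusion}
\label{sec:conc}

Point samples taken without knowledge of the signal suffice for stable reconstruction at any rate above the Landau rate, with a constant that is uniform over all spectra. For a damped structure under ambient forcing, the total rate is set by the modal bandwidths, and asynchronous sensors can divide it among themselves.

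Several questions remain. Our bound on $C(N,\eps,\delta)$ is exponential, and we do not know whether a polynomial bound is possible. An improvement of Lemma~\ref{lem:det} would carry over directly to Theorem~\ref{thm:sharp}. Our sampling times do not lie on a Nyquist grid, and the proof does not apply to independent uniformly random times. Finally, we have bounded the error in the record, and have not determined the best possible accuracy of the modal parameters estimated from these samples.

\begin{thebibliography}{99}

\bibitem{LYTW} S.~Li, D.~Yang, G.~Tang, and M.~B. Wakin, ``Atomic norm minimization for modal analysis from random and compressed samples,'' {\em IEEE Trans. Signal Process.}, vol.~66, 2018. arXiv:1703.00938.

\bibitem{YTEX} Z.~Yang, J.~Tang, Y.~C. Eldar, and L.~Xie, ``On the sample complexity of multichannel frequency estimation via convex optimization,'' {\em IEEE Trans. Inf. Theory}, vol.~65, 2019.

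\bibitem{Landau} H.~J. Landau, ``Necessary density conditions for sampling and interpolation of certain entire functions,'' {\em Acta Math.}, vol.~117, 1967.

\bibitem{KGEW} A.~Kipnis, A.~J. Goldsmith, Y.~C. Eldar, and T.~Weissman, ``Distortion rate function of sub-Nyquist sampled Gaussian sources,'' {\em IEEE Trans. Inf. Theory}, vol.~62, 2016.

\bibitem{BZA} R.~Brincker, L.~Zhang, and P.~Andersen, ``Modal identification of output-only systems using frequency domain decomposition,'' {\em Smart Mater. Struct.}, vol.~10, 2001.

\bibitem{NOU} S.~Nitzan, A.~Olevskii, and A.~Ulanovskii, ``Exponential frames on unbounded sets,'' {\em Proc. Amer. Math. Soc.}, vol.~144, 2016.

\bibitem{BvV} M.~Bownik and J.~T. van Velthoven, ``On exponential frames near the critical density,'' arXiv:2411.19562, 2024.

\bibitem{FB} P.~Feng and Y.~Bresler, ``Spectrum-blind minimum-rate sampling and reconstruction of multiband signals,'' in {\em Proc. IEEE ICASSP}, 1996.

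\bibitem{ME} M.~Mishali and Y.~C. Eldar, ``Blind multiband signal reconstruction: Compressed sensing for analog signals,'' {\em IEEE Trans. Signal Process.}, vol.~57, 2009.

\bibitem{OU} A.~Olevskii and A.~Ulanovskii, ``Universal sampling and interpolation of band-limited signals,'' {\em Geom. Funct. Anal.}, vol.~18, 2008.

\bibitem{MM} B.~Matei and Y.~Meyer, ``Simple quasicrystals are sets of stable sampling,'' {\em Complex Var. Elliptic Equ.}, vol.~55, 2010.

\bibitem{BFLT} S.~Bertolini, E.~Florit-Simon, L.~Liehr, and M.~A. Taylor, ``Universal completeness of exponentials,'' arXiv:2609.20805, 2026.

\bibitem{AKMMVZ} H.~Avron, M.~Kapralov, C.~Musco, C.~Musco, A.~Velingker, and A.~Zandieh, ``A universal sampling method for reconstructing signals with simple Fourier transforms,'' in {\em Proc. ACM STOC}, 2019.

\bibitem{Kap} M.~Kapralov, ``Sample efficient estimation and recovery in sparse FFT via isolation on average,'' in {\em Proc. IEEE FOCS}, 2017.

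\bibitem{VB} R.~Venkataramani and Y.~Bresler, ``Multiple-input multiple-output sampling: Necessary density conditions,'' {\em IEEE Trans. Inf. Theory}, vol.~50, 2004.

\bibitem{Naz} F.~L. Nazarov, ``Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type,'' {\em St. Petersburg Math. J.}, vol.~5, 1994.

\bibitem{Price} E.~Price, ``Efficient sketches for the set query problem,'' in {\em Proc. ACM-SIAM SODA}, 2011.

\bibitem{CDL} A.~Cohen, M.~A. Davenport, and D.~Leviatan, ``On the stability and accuracy of least squares approximations,'' {\em Found. Comput. Math.}, vol.~13, 2013.

\bibitem{SS} H.~S. Shapiro and R.~A. Silverman, ``Alias-free sampling of random noise,'' {\em J. Soc. Indust. Appl. Math.}, vol.~8, 1960.

\bibitem{Mahler} K.~Mahler, ``On some inequalities for polynomials in several variables,'' {\em J. London Math. Soc.}, vol.~37, 1962.

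\bibitem{Tropp} J.~A. Tropp, ``User-friendly tail bounds for sums of random matrices,'' {\em Found. Comput. Math.}, vol.~12, 2012.

\end{thebibliography}

\appendix

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:err}}

By~\eqref{eq:zak}, $Z(Px)(\theta,f)=\Phi(\theta)c$, where $c_k=V_k^*X(f+k\rho)$. The signal $Px$ therefore contributes $Gc$ to $\xi$, and it is reproduced exactly on the resolved classes. Let $\xi_y$ and $\xi_w$ be the contributions of $y$ and of the noise. By Plancherel's theorem,
\[
\|g\|^2=\int_{\text{resolved}}\big|G^{-1}(\xi_y+\xi_w)\big|^2df\le\tau^{-2}\int_\Omega|\xi_y+\xi_w|^2df,
\]
where $\Omega=\{f\in[0,\rho):L_n(f)\le am_n\text{ for all }n\}$. The set $\Omega$ does not depend on the offsets. Condition on $\rho$ and fix $f\in\Omega$.

The mean of $\xi_y$ is $\int_0^1\Phi^*Zy\,d\theta=(V_k^*Y(f+k\rho))_k$, which vanishes because $Py=0$. The summands of $\xi_y$ are independent. Bounding each variance by a second moment gives
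\[
\E|\xi_y|^2\le\sum_n\frac{L_n}{m_n}\int_0^1|(Zy)_n(\theta,f)|^2d\theta\le a\int_0^1|Zy(\theta,f)|^2d\theta .
\]

Given the offsets, $\xi_w$ has mean zero, so it is uncorrelated with $\xi_y$. Each progression in~\eqref{eq:times} has on average $\rho T$ points in $[0,T]$. The noise in $z_{n,i}(f)$ therefore has variance $\sigma_n^2T/\rho$. Hence
\[
\E|\xi_w|^2=\sum_n\frac{L_n}{m_n}\,\frac{\sigma_n^2T}{\rho}\le\frac{a\sigma^2T}{\rho}.
\]
Integrating over $f$ and using that $Z$ is an isometry completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:alias}}

Let $\chi_n(t)=\int P_{nn}(f)e^{-\jj2\pi ft}df$. Since $0\le P_{nn}\le1$, Plancherel's theorem gives $\int|\chi_n|^2\le\ell_n$. The $\rho$-periodic function $L_n$ has Fourier coefficients $\chi_n(l/\rho)/\rho$ and mean $\ell_n/\rho$. So
\[
\int_0^\rho\big(L_n-\ell_n/\rho\big)^2df=\frac1\rho\sum_{l\ne0}|\chi_n(l/\rho)|^2 .
\]
The period $p=1/\rho$ has density $1/p$ on $[1/r,e/r]$. The expectation of the right side is therefore
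\[
\int_{1/r}^{e/r}\sum_{l\ne0}|\chi_n(lp)|^2dp=\int_\R|\chi_n(t)|^2\sum_{\substack{l\ge1\\ r|t|/e\le l\le r|t|}}\frac1l\;dt\le2\ell_n .
\]
Here we used that the sum of $1/l$ over the positive integers in any interval $[c,ec]$ is at most $2$. It follows that $\E\int_0^\rho\Delta\,df\le2\ell$.

Now $\ell(P^+)$ is the integral of $L$ over the unresolved classes. The regular classes contribute at most $q\ell$ in expectation. On any other class, $\sqrt\Delta>\eta/\rho$, and so
\[
L\le\frac\ell\rho+\sqrt{N\Delta}\le\rho\Big(\frac{\ell}{\eta^2}+\frac{\sqrt N}{\eta}\Big)\Delta .
\]
Integrating and using $\rho\le r$ gives the claim. \qed

\subsection{Proof of Lemma~\ref{lem:det}}

Only the finitely many $k$ with $d_k\ge1$ appear below. For $I\subset\{1,\dots,N\}$, let $V_k[I]$ consist of the rows of $V_k$ indexed by $I$.

{\bf Step 1: assigning sensors to frequencies.} Independently for each $k$, draw a set $I_k$ of size $d_k$ with probability $|\det V_k[I_k]|^2$. These probabilities sum to one by the Cauchy--Binet formula. If $v$ is row $n$ of $V_k$, the same formula gives
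\[
\PP(n\notin I_k)=\det(I-v^*v)=1-P_{nn}(f+k\rho).
\]
Hence $\nu_n=\#\{k:n\in I_k\}$ is a sum of independent Bernoulli variables, with mean $L_n$ and variance at most $L_n$. By Chebyshev's inequality,
\[
\PP(\nu_n>m_n\text{ for some }n)\le\sum_n\frac{L_n}{2L}=\frac12 .
\]
There are at most $\prod_kN^{d_k}=N^L$ possible families $(I_k)$. So some family satisfies
\begin{equation}
\nu_n\le m_n\ \text{ for all }n,\qquad\prod_k|\det V_k[I_k]|^2\ge\tfrac12N^{-L}. \label{eq:assign}
\end{equation}
Fix such a family. To each pair $(k,n)$ with $n\in I_k$, assign its own offset $\vartheta_{k,n}$ from among the $m_n$ offsets of sensor $n$. Let $H$ be the $L\times L$ matrix with rows $\phi_n(\vartheta_{k,n})$. Then $G\succeq H^*H/M$.

{\bf Step 2: the determinant.} We claim that
\begin{equation}
\E\log|\det H|\ge\sum_k\log|\det V_k[I_k]| . \label{eq:mahler}
\end{equation}
Let $k_1$ be the largest index, and put $d=d_{k_1}$. Add a common independent uniform shift $\omega$, modulo one, to the $d$ offsets $\vartheta_{k_1,n}$. This does not change the law of $H$.

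With the original offsets fixed, $\det H$ is a Laurent polynomial in $z=e^{\jj2\pi\omega}$. Expand it along the $d$ shifted rows. A minor formed from columns with indices $k^{(1)},\dots,k^{(d)}$ carries the factor $z^{k^{(1)}+\dots+k^{(d)}}$. The exponent is at most $k_1d$, with equality only for the $d$ columns of index $k_1$. The coefficient of $z^{k_1d}$ therefore has modulus
\[
|\det V_{k_1}[I_{k_1}]|\cdot|\det H'|,
\]
where $H'$ is obtained by deleting the rows and columns belonging to $k_1$.

By Jensen's formula, the mean of the logarithm of the modulus of a Laurent polynomial over the unit circle is at least the logarithm of the modulus of its top coefficient. Since $\log|\det H|$ is bounded above, we may average over the original offsets. This gives
\[
\E\log|\det H|\ge\log|\det V_{k_1}[I_{k_1}]|+\E\log|\det H'| .
\]
The matrix $H'$ has the same form as $H$ with one index fewer, so~\eqref{eq:mahler} follows by induction.

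{\bf Step 3: the least singular value.} Each row of $H$ has squared norm at most $L$, so every singular value of $H$ is at most $L$. The variable
\[
Y=\log\big(L^{2L}/|\det H|^2\big)
\]
is therefore nonnegative, and $\sigma_{\min}(H)^2\ge e^{-Y}$. By~\eqref{eq:assign} and~\eqref{eq:mahler},
\[
\E Y\le2L\log L+L\log N+\log2\le2L\log(2NL).
\]
Markov's inequality gives $Y\le2L\log(2NL)/q$ with probability at least $1-q$. Together with $G\succeq H^*H/M$, this proves the lemma. \qed

\end{document}
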